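\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}

\title[Even spin curves of genus six]{The complete pentagon and the stable rationality\\ of the moduli of even spin curves of genus six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general curve of genus $6$ lies on the quintic Del Pezzo surface. The five pencils of conics and the ten lines of this surface are the vertices and the edges of the complete graph $\mathsf K_5$. To a general even theta characteristic we attach a rank two local system on $\mathsf K_5$. We show that its determinant is trivial and that it determines the spin curve. Thus the moduli space $\mathcal S^+_6$ of even spin curves of genus $6$ is birational to the $\SL_2$-character variety of $\mathsf K_5$ modulo $\mathfrak S_5$. We deduce that $\mathcal S^+_6$ is stably rational. We also prove the rationality of the moduli spaces of even spin curves of genus $6$ with a $g^1_4$, with one marked point and with two marked points.
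\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Even theta characteristics entered projective geometry with Hesse and Dixon, as the data needed to write the equation of a plane curve as a symmetric determinant, see \cite{Di} and \cite{D}, chapters 4 and 5. An \emph{even spin curve} is a pair $(C,\theta)$, where $C$ is a smooth complex projective curve, $\theta^{\otimes 2}\cong\omega_C$ and $h^0(\theta)$ is even. In genus $g \geq 2$ these pairs have an irreducible moduli space $\mathcal S^+_g$ of dimension $3g-3$.

Its Kodaira dimension is known: $\mathcal S_g^+$ is uniruled for $g\leq 7$, of Kodaira dimension zero for $g=8$ and of general type for $g\geq 9$, \cite{F, FV1}. The rationality problem is much less advanced, cf.\ the survey \cite{V1}. The Scorza map makes $\mathcal S_3^+$ birational to $\mathcal M_3$, hence rational, \cite{DK, K}. Takagi and Zucconi proved that $\mathcal S^+_4$ is rational, \cite{TZ}. For $g\geq5$, as far as we know, nothing stronger than unirationality has been proved. Recent parametrizations of pointed spin curves can be found in \cite{FV3} and \cite{Ca}. In this paper we settle the problem of stable rationality in genus $6$.

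The statements require some notation. Let
$$
S=\overline{\mathcal M}_{0,5}
$$
be the quintic Del Pezzo surface, so that $\Aut S=\mathfrak S_5$. A general curve of genus $6$ is an element of $\vert -2K_S\vert$, unique up to $\Aut S$. This is the basis of Shepherd-Barron's proof of the rationality of $\mathcal M_6$, \cite{SB1}. The surface $S$ has five conic bundle structures $\pi_i:S\to\mathbb P^1$ and ten lines $D_{ij}$, and $D_{ij}$ is a section of $\pi_i$ and of $\pi_j$. So the conic bundles and the lines are the vertices and the edges of a complete pentagon, that is, of the graph $\mathsf K_5$.

A \emph{local system} on $\mathsf K_5$ consists of vector spaces $V_1,\dots,V_5$ and of isomorphisms $g_{ij}:V_j\to V_i$, for $i\neq j$, such that $g_{ji}=g_{ij}^{-1}$. The isomorphism classes of local systems of rank two and trivial determinant are the orbits of $G:=\SL_2^5$ on
\begin{equation}\label{X}
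X:=\lbrace (g_{ij})_{i\neq j}\ \vert\ g_{ij}\in\SL_2,\ g_{ji}=g_{ij}^{-1}\rbrace\cong\SL_2^{10},
\end{equation}
the action being $g_{ij}\mapsto u_ig_{ij}u_j^{-1}$. The quotient $X/G$ is the \emph{$\SL_2$-character variety of $\mathsf K_5$}. It has dimension $15$ and $\mathfrak S_5$ acts on it by permuting the indices.

Let $(C,\theta)$ be a general even spin curve with $C\in\vert-2K_S\vert$, and let $\omega_i$ be the relative dualizing sheaf of $\pi_i$. We will see that the spaces
$$
V_i:=H^0(C,\theta\otimes\omega_i^{-1})
$$
have dimension two, and that restriction to $D_{ij}$ identifies $V_i$ with $V_j$. This defines a local system on $\mathsf K_5$.

\medskip\par
{\sf Theorem A} {\it This local system has trivial determinant, and it defines a birational map from $\mathcal S^+_6$ to $(X/G)/\mathfrak S_5$.}
\medskip\par

From this description we obtain our main result.

\medskip\par
{\sf Theorem B} {\it The moduli space $\mathcal S_6^+$ is stably rational. More precisely $\mathcal S^+_6\times\mathbb P^{15}$ is rational.}
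\medskip\par

We do not know whether the factor $\mathbb P^{15}$ can be removed, so the rationality of $\mathcal S_6^+$ itself remains open. No such factor is needed for three natural moduli spaces over $\mathcal S^+_6$.

\medskip\par
{\sf Theorem C} {\it The moduli space of triples $(C,\theta,A)$, where $(C,\theta)$ is a general even spin curve of genus $6$ and $A\in W^1_4(C)$, is rational.}
\medskip\par
{\sf Theorem D} {\it The moduli spaces $\mathcal S^+_{6,1}$ and $\mathcal S^+_{6,2}$, of even spin curves of genus $6$ with one and with two ordered marked points, are rational.}
\medskip\par

Choosing $A$ amounts to choosing a $4$-nodal plane sextic model of $C$, and it reduces the symmetry from $\mathfrak S_5$ to $\mathfrak S_4$. For a point of order two in place of $\theta$, determinantal equations of these sextics are used in \cite{FV2}. In \cite{V2} they are combined with Shepherd-Barron's method to prove the rationality of some finite covers of the Prym moduli space $\mathcal R_6$. Theorem C is a result of the same kind, and concerns a cover of $\mathcal S^+_6$ of degree five.

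The difficulty is to descend from this cover, since $\mathfrak S_5$ does not act linearly on the coefficients of the determinantal equation. We show in sections 3 and 4 that these coefficients are the Cayley transforms of the holonomies of the above local system. This makes the whole action of $\mathfrak S_5$ visible. In section 5 we linearize it stably, by a norm argument for quaternion algebras which uses that $5$ is odd. Pointed curves are treated in section 6.

\medskip\par
{\sf Conventions.} We work over $\mathbb C$ and write $\approx$ for birational equivalence. If a linear algebraic group $\Gamma$ acts on an irreducible variety $Y$, then $Y/\Gamma$ denotes a model of the field $\mathbb C(Y)^\Gamma$. By Rosenlicht's theorem it separates general orbits. If the action is generically free then $Y\dashrightarrow Y/\Gamma$ is a principal bundle over a dense open set. In this case we have the \emph{no-name lemma}, \cite{BK, CGR}: if $\mathcal E\to Y$ is an equivariant vector bundle of rank $r$, then
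$$
\mathcal E/\Gamma\approx (Y/\Gamma)\times\mathbb A^r,\qquad \mathbb P(\mathcal E)/\Gamma\approx (Y/\Gamma)\times\mathbb P^{r-1}.
$$
The first formula holds for an equivariant bundle of affine spaces as well, because a torsor under a vector space over a field is trivial.

\section{The quintic Del Pezzo surface and its spin curves}

We begin by recalling the geometry of $S=\overline{\mathcal M}_{0,5}$, see \cite{D} 8.5 and \cite{Kap}. Here $i,j,k,l,m$ denote the five indices in some order. The line $D_{ij}$ is the boundary divisor where the points $i$ and $j$ come together. It meets $D_{kl}$ and is disjoint from $D_{ik}$. The map
$$
\pi_i:S\to\overline{\mathcal M}_{0,4}=\mathbb P^1
$$
forgets the $i$-th point. It is the universal curve, with sections $D_{ij}$, $j\neq i$, and with three singular fibres $D_{jk}+D_{lm}$. Let $F_i$ be the class of a fibre. Then
\begin{equation}\label{classes}
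D_{ij}\sim-K_S-F_i-F_j,\qquad \omega_i\cong\mathcal O_S(K_S+2F_i).
\end{equation}
In particular
\begin{equation}\label{roots}
D_{ij}-D_{ik}\sim F_k-F_j,\qquad \omega_i^{-1}(-D_{ij})\cong\mathcal O_S(F_j-F_i).
\end{equation}

The residue trivializes $\omega_i(D_{ij})$ along $D_{ij}$. Since the fibres of $\pi_i$ have genus zero, there is a unique relative differential
$$
\eta^i_{jk}\in H^0(S,\omega_i(D_{ij}+D_{ik}))
$$
with residue $1$ along $D_{ij}$ and $-1$ along $D_{ik}$. At a point of $\mathcal M_{0,5}$, represented by $t_1,\dots,t_5\in\mathbb C$, it is
\begin{equation}\label{eta}
\eta^i_{jk}=\Big(\frac1{t_i-t_j}-\frac1{t_i-t_k}\Big)dt_i .
\end{equation}
It vanishes on the fibre component $D_{jk}$, which meets neither $D_{ij}$ nor $D_{ik}$. By (\ref{classes}) we have $\omega_i(D_{ij}+D_{ik})\cong\mathcal O_S(D_{jk})$, so $D_{jk}$ is exactly its divisor of zeroes.

Let $\mathcal C\subset\vert-2K_S\vert$ be the open set of smooth curves. It has dimension $15$, and each $C\in\mathcal C$ has genus $6$, with $C\cdot D_{ij}=2$ and $C\cdot F_i=4$. The group $\mathfrak S_5$ acts faithfully on $\mathcal C$ and the moduli map $\mathcal C/\mathfrak S_5\to\mathcal M_6$ is birational. For a general $C$ the five elements of $W^1_4(C)$ are the line bundles $\mathcal O_C(F_i)$, see \cite{SB1}.

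\begin{definition}
$\widetilde{\mathcal S}$ is the variety of the pairs $(C,\theta)$ such that $C\in\mathcal C$ and $\theta$ is an even theta characteristic of $C$.
\end{definition}

It is a finite \'etale cover of $\mathcal C$, and
\begin{equation}\label{quot}
\widetilde{\mathcal S}/\mathfrak S_5\approx\mathcal S_6^+.
\end{equation}

\begin{proposition}
$\widetilde{\mathcal S}$ is irreducible.
\end{proposition}

\begin{proof}
Choose a dense open set $\mathcal U\subset\mathcal M_6$, of curves without automorphisms, over which $\mathcal C\to\mathcal M_6$ is an \'etale $\mathfrak S_5$-cover. The monodromy on the points of order two maps $\pi_1(\mathcal U)$ onto $\Sp_{12}(\mathbb F_2)$. The image of the fundamental group of the cover is a normal subgroup of index at most $120$. It is the whole group, because $\Sp_{12}(\mathbb F_2)$ is simple of larger order. Finally $\Sp_{12}(\mathbb F_2)$ acts transitively on even theta characteristics.
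\end{proof}

\begin{definition}
A pair $(C,\theta)\in\widetilde{\mathcal S}$ is regular if $h^0(\theta)=0$ and $h^0(\theta(F_i-F_j))=0$ for all $i\neq j$.
\end{definition}

These line bundles have degree $5$, so their $H^1$ vanishes too.

\begin{proposition}
The regular pairs form a dense open subset of $\widetilde{\mathcal S}$.
\end{proposition}

\begin{proof}
Each of the conditions is open and $\widetilde{\mathcal S}$ is irreducible. So it suffices to show that, for any $C$ and any $\xi\in\Pic^0C$, there is an even $\theta$ with $h^0(\theta\otimes\xi)=0$. By Riemann's theorem this means that the theta functions with even characteristics have no common zero. Let $\tau$ be a period matrix of $C$. The characteristics $[\varepsilon,0]$, $\varepsilon\in\lbrace0,1\rbrace^6$, are even. The functions $z\mapsto\vartheta[\varepsilon,0](2z,\tau)$ are the standard basis of second order theta functions for the period matrix $\tau/2$. They have no common zero, since $\vert2\Theta\vert$ is base point free.
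\end{proof}

\section{The local system associated to a genus $6$ spin curve}

In this section $(C,\theta)$ is regular, and we fix an isomorphism $\theta^{\otimes2}\cong\omega_C$. For a line $D\subset S$ we denote by $\Res_D$ the sum of the residues at the points of $C\cap D$. To the edges of $\mathsf K_5$ we attach the spaces
$$
U_{ij}:=H^0(C,\theta(D_{ij})).
$$
Since $\theta$ has no cohomology, taking the polar part is an isomorphism from $U_{ij}$ to $H^0(\theta(D_{ij})/\theta)$. Hence $\dim U_{ij}=2$.

Two edges with a common vertex correspond to disjoint lines. For $u\in U_{ij}$ and $u'\in U_{ik}$ we set
$$
\langle u,u'\rangle:=\Res_{D_{ik}}(uu').
$$
The residue is always taken along the line of the second argument. This is the pairing defined by the Szeg\H{o} kernel of $\theta$, cf.\ \cite{Fay}.

\begin{lemma}\label{pairing}
The pairing between $U_{ij}$ and $U_{ik}$ is perfect, and $\langle u,u'\rangle=-\langle u',u\rangle$.
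\end{lemma}

\begin{proof}
The identity is the residue theorem for $uu'\in H^0(\omega_C(D_{ij}+D_{ik}))$. Assume that $\langle u,u'\rangle=0$ for all $u'$. The polar part of $u'$ is arbitrary, so $u$ vanishes on the scheme $C\cap D_{ik}$. Then $u\in H^0(\theta(D_{ij}-D_{ik}))$, which is zero by (\ref{roots}).
\end{proof}

To the vertices we attach the spaces $V_i=H^0(C,\theta\otimes\omega_i^{-1})$. By (\ref{roots}), restriction is an isomorphism
\begin{equation}\label{restr}
V_i\longrightarrow H^0(C\cap D_{ij},\theta\otimes\omega_i^{-1}).
\end{equation}
The residue identifies $\omega_i^{-1}$ with $\mathcal O_S(D_{ij})$ along $D_{ij}$. So the target of (\ref{restr}) is the space of polar parts of $U_{ij}$, and we obtain an isomorphism
\begin{equation}\label{vj}
V_i\longrightarrow U_{ij},\qquad v\mapsto v_j .
\end{equation}
In other words $v_j$ has the same polar part along $D_{ij}$ as $v\,\eta^i_{jk}$, for any $k\neq i,j$.

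\begin{lemma}\label{vertex}
Let $v\in V_i$. Then
\begin{equation}\label{difference}
v\,\eta^i_{jk}=v_j-v_k
\end{equation}
as rational sections of $\theta$. Moreover $\langle v_j,u\rangle=\langle v_k,u\rangle$ for every $u\in U_{jk}$.
\end{lemma}

\begin{proof}
The two sides of (\ref{difference}) have the same polar parts, and $h^0(\theta)=0$. The left side vanishes on $C\cap D_{jk}$, hence $\Res_{D_{jk}}((v_j-v_k)u)=0$.
\end{proof}

\begin{definition}\label{ls}
The local system of $(C,\theta)$ consists of the spaces $V_i$ and of the isomorphisms $g_{ij}:V_j\to V_i$ defined by the equality $(g_{ij}w)_j=w_i$ in $U_{ij}$.
\end{definition}

The definition only involves relative dualizing sheaves and residues. Hence it is compatible with the action of $\Aut S=\mathfrak S_5$.

To compute the holonomy we single out the vertex $5$. From now on $a,b,c,d$ are indices in $\lbrace1,2,3,4\rbrace$, and we set
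$$
V:=V_5,\qquad E_a:=D_{a5},\qquad \eta_{ab}:=\eta^5_{ab}.
$$
The fundamental group of $\mathsf K_5$ is freely generated by the six triangles through this vertex. So the local system is determined, up to isomorphism, by $V$ and the holonomies
$$
h_{ab}:=g_{5a}\,g_{ab}\,g_{b5}\in\GL(V),\qquad h_{ba}=h_{ab}^{-1}.
$$
For $a\neq b$ we also consider the bilinear form on $V$ given by
$$
B_{ab}(v,w):=\langle v_a,w_b\rangle .
$$
By lemma \ref{pairing} it is non degenerate and $B_{ba}(v,w)=-B_{ab}(w,v)$.

\begin{proposition}\label{holonomy}
Let $(C,\theta)$ be regular. Then:
\begin{enumerate}
\item $B_{ab}(h_{ab}w,v)=-B_{ab}(v,w)$ for all $v,w\in V$;
\item $\det h_{ab}=1$, that is, the local system has trivial determinant;
\item the alternating form $\varpi(v,w):=B_{ab}(v,w)-B_{ab}(w,v)$ does not depend on $a$ and $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $y=g_{b5}w\in V_b$ and $z=g_{ab}y\in V_a$. By definition
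$$
y_5=w_b,\qquad y_a=z_b=:u\in U_{ab},\qquad z_5=(h_{ab}w)_a .
$$
We apply lemma \ref{vertex} to $z$, then to $v$ and then to $y$. Together with lemma \ref{pairing} this gives
$$
B_{ab}(h_{ab}w,v)=\langle z_5,v_b\rangle=\langle u,v_b\rangle=\langle u,v_a\rangle=\langle w_b,v_a\rangle=-B_{ab}(v,w).
$$

(2) In a basis of $V$ the identity (1) reads ${}^th_{ab}\,B_{ab}=-{}^tB_{ab}$. Take determinants, recalling that $\dim V=2$ and $\det B_{ab}\neq0$.

(3) Let $a,b,c$ be distinct. By (\ref{difference}) the differential
$$
(v_a-v_c)(w_b-w_c)=vw\,\eta_{ac}\,\eta_{bc}
$$
is symmetric in $v$ and $w$. Its residue along $E_b$ is $B_{ab}(v,w)-B_{cb}(v,w)$. Hence $B_{ab}$ and $B_{cb}$ have the same alternating part. So do $B_{ab}$ and $B_{ba}$, and the statement follows.
\end{proof}

\section{Moduli of spin sextics of genus $6$}

We now recover $(C,\theta)$ from the forms $B_{ab}$, by writing a determinantal equation for a plane model of $C$. Let $\sigma:S\to\mathbb P^2$ be the contraction of $E_1,\dots,E_4$ and let $H$ be the pull-back of a line. Then $F_5\sim2H-\sum E_a$ and $F_a\sim H-E_a$. Hence
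\begin{equation}\label{H}
\mathcal O_S(H)\cong\omega_5(E_1+\dots+E_4),\qquad H-E_1-E_2-E_3\sim F_5-F_4 .
\end{equation}
We use the first isomorphism as an identification. The sections
$$
z_a:=\eta_{a4}\in H^0(\mathcal O_S(H)),\qquad a=1,2,3,
$$
have independent residues, so they are coordinates on $\mathbb P^2$. For distinct $a,b\in\lbrace1,2,3\rbrace$ the section $z_b$ vanishes on $E_a$.

\begin{proposition}\label{reconstruction}
A regular pair $(C,\theta)\in\widetilde{\mathcal S}$ is determined by the space $V$ with the forms $B_{ab}$, given up to isomorphism and up to a common non zero factor.
\end{proposition}

\begin{proof}
Let $\mathcal F:=\sigma_*\theta$ and $W:=H^0(\mathcal F(1))=H^0(C,\theta(H))$. Then $\dim W=6$. The sheaf $\mathcal F$ is Cohen--Macaulay of dimension one on $\mathbb P^2$, and $H^0(\mathcal F)=H^1(\mathcal F)=0$. Such a sheaf has a linear resolution
\begin{equation}\label{resolution}
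0\to R\otimes\mathcal O_{\mathbb P^2}(-1)\to W\otimes\mathcal O_{\mathbb P^2}\to\mathcal F(1)\to0,
\end{equation}
see \cite{B}, section 1. Here $\dim R=6$, and $R$ is the kernel of the multiplication map $H^0(\mathcal O_{\mathbb P^2}(1))\otimes W\to H^0(\mathcal F(2))$. We express $W$ and $R$ in terms of $V$ and the $B_{ab}$.

For $s\in W$ and $w\in V$ the product $sw$ is a section of $\omega_C(E_1+\dots+E_4)$. We define
$$
\rho=(\rho_1,\rho_2,\rho_3):W\to(V^*)^{\oplus3},\qquad \rho_d(s)(w):=\Res_{E_d}(sw).
$$
Assume $\rho(s)=0$. By (\ref{restr}) the section $s$ vanishes on $C\cap E_d$ for $d=1,2,3$. Then $s=0$, by (\ref{H}) and regularity. So $\rho$ is an isomorphism.

Let $\lbrace a,b,c\rbrace=\lbrace1,2,3\rbrace$ and $v\in V$. Since $z_b$ vanishes on $E_a$, we have $z_bv_a\in W$. By (\ref{difference}) we have $z_bv_aw=v_a(w_b-w_4)$. Taking residues we find
\begin{equation}\label{entries}
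\begin{aligned}
\rho_a(z_bv_a)&=B_{a4}(v,\cdot)-B_{ab}(v,\cdot),\\
\rho_b(z_bv_a)&=B_{ab}(v,\cdot),\\
\rho_c(z_bv_a)&=0.
\end{aligned}
\end{equation}
For each cyclic permutation $(a,b,c)$ of $(1,2,3)$ consider the relation
$$
r_a(v):=z_c\otimes(z_bv_a)-z_b\otimes(z_cv_a)\in R .
$$
We claim that $r_1+r_2+r_3:V^{\oplus3}\to R$ is injective, hence bijective. Assume $r_1(v)+r_2(v')+r_3(v'')=0$ and put $u_1=v_1$, $u_2=v'_2$, $u_3=v''_3$. Comparing the coefficients of $z_1,z_2,z_3$ we obtain $z_au_b=z_bu_a$ for all $a,b\leq 3$. So the quotients $u_a/z_a$ are one and the same rational section of $\theta(-H)$. The $z_a$ have no common zero, therefore this is a regular section of $\theta(E_1+E_2+E_3-H)$. It vanishes, again by (\ref{H}) and regularity. This proves the claim.

By (\ref{entries}) and the claim, the forms $B_{ab}$ determine the first map of (\ref{resolution}) up to isomorphism, and rescaling them only rescales this map. Hence they determine $\mathcal F$. The support of $\mathcal F$ is the sextic $\sigma(C)$, whose strict transform is $C$. Finally $\theta$ is the pull-back of $\mathcal F$ to $C$ modulo torsion.
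\end{proof}

Let $\mathbb B$ be the vector space of the $6$-tuples $(B_{ab})_{a<b}$ of bilinear forms on $\mathbb C^2$ having the same alternating part. As a representation of $\SL_2$ it is $\mathbb C\oplus\mathfrak{sl}_2^{\oplus6}$, so that $\mathbb P(\mathbb B)=\mathbb P^{18}$.

\begin{proposition}\label{chart}
The forms $B_{ab}$ define a birational map $\widetilde{\mathcal S}\dashrightarrow\mathbb P(\mathbb B)/\PGL_2$. In particular $\varpi\neq0$ for a general $(C,\theta)$.
\end{proposition}

\begin{proof}
A universal theta characteristic exists \'etale locally on $\widetilde{\mathcal S}$, and the isomorphisms between two of these are unique up to scalars. Hence the isomorphisms $\mathbb P^1\to\mathbb P(V)$ form a principal $\PGL_2$-bundle $\mathcal P$ over the set of regular pairs. It is irreducible of dimension $18$. By proposition \ref{holonomy} (3) we have an equivariant morphism
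$$
\beta:\mathcal P\to\mathbb P(\mathbb B).
$$
By proposition \ref{reconstruction} it sends distinct fibres of $\mathcal P$ to distinct orbits. In particular its image has dimension at least $15$.

A subgroup of $\PGL_2$ of positive dimension contains a maximal torus or a maximal unipotent subgroup. These subgroups move in families of dimension at most $2$, and the fixed locus of each of them in $\mathbb P(\mathbb B)$ has dimension at most $6$. So the points with infinite stabilizer fill a set of dimension at most $8$. It follows that a general point of the image of $\beta$ has finite stabilizer. Then $\beta$ is generically finite, hence dominant. The induced map of quotients is dominant and generically injective, hence birational.
\end{proof}

\begin{theorem}[Theorem A]\label{A}
The local system of definition \ref{ls} defines an $\mathfrak S_5$-equivariant birational map $\widetilde{\mathcal S}\dashrightarrow X/G$. Hence $\mathcal S_6^+\approx(X/G)/\mathfrak S_5$.
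\end{theorem}

\begin{proof}
The map is well defined by proposition \ref{holonomy} (2), and we have already noticed that it is equivariant. Every $G$-orbit in $X$ meets the subvariety where $g_{a5}=1$ for all $a$. It does so in one orbit of the diagonal subgroup $\SL_2\subset G$. Therefore the holonomies $h_{ab}$ identify $X/G$ with $\SL_2^6/\PGL_2$.

The formula of proposition \ref{holonomy} (1) defines a $\PGL_2$-equivariant rational map
$$
\mathbb P(\mathbb B)\dashrightarrow\SL_2^6,\qquad (B_{ab})\mapsto(h_{ab}),
$$
between irreducible varieties of dimension $18$. The same formula gives
$$
B_{ab}((1+h_{ab})w,v)=\varpi(w,v).
$$
If $\varpi\neq0$ it follows that $1+h_{ab}$ is invertible and
$$
B_{ab}(w,v)=\varpi((1+h_{ab})^{-1}w,v).
$$
A non zero alternating form on $\mathbb C^2$ is unique up to a factor. So our rational map is generically injective, hence birational. We conclude by proposition \ref{chart} and (\ref{quot}).
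\end{proof}

The classical \emph{Cayley transform}
\begin{equation}\label{cayley}
\SL_2\dashrightarrow\mathfrak{sl}_2,\qquad g\mapsto(1-g)(1+g)^{-1},
\end{equation}
is birational, commutes with conjugation and turns inversion into change of sign. It leads us to the following linear quotients.

\begin{lemma}\label{linear}
Let $n=4$ or $n=5$, and let $\mathfrak S_n$ act on $\mathbb C^n$ by permutations. Then the quotient of $\mathfrak{sl}_2\otimes\wedge^2\mathbb C^n$ by $\PGL_2\times\mathfrak S_n$ is rational.
\end{lemma}

\begin{proof}
Denote the group by $\Pi$ and let $T\subset\mathbb C^n$ be the standard representation, so that $\wedge^2\mathbb C^n\cong T\oplus\wedge^2T$. We view $\PGL_2$ as the rotation group of $\mathfrak{sl}_2$.

A point of $N:=\mathfrak{sl}_2\otimes T$ is an $n$-tuple of vectors with sum zero. In general these span $\mathfrak{sl}_2$ and have distinct norms, so $\Pi$ acts generically freely on $N$. By the no-name lemma our quotient is birational to $(N/\Pi)\times\mathbb A^e$, where $e=9$ for $n=4$ and $e=18$ for $n=5$.

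The action on $N':=\mathfrak{sl}_2^{\oplus2}\oplus T$ is generically free too. Its quotient is rational: the invariants are the three scalar products of two vectors and the elementary symmetric functions on $T$. Applying the no-name lemma to $N\oplus N'$ in two ways, we see that $(N/\Pi)\times\mathbb A^{\dim N'}$ is rational. Since $\dim N'=n+5\leq e$, the statement follows.
\end{proof}

\begin{theorem}[Theorem C]
The moduli space of triples $(C,\theta,A)$, with $A\in W^1_4(C)$, is rational.
\end{theorem}

\begin{proof}
This space is birational to $\widetilde{\mathcal S}/\mathfrak S_4$, where $\mathfrak S_4$ is the stabilizer of the vertex $5$. By theorem \ref{A} it is birational to $\SL_2^6/(\PGL_2\times\mathfrak S_4)$. Here $\mathfrak S_4$ permutes the indices of the $h_{ab}$, and $h_{ba}=h_{ab}^{-1}$. By (\ref{cayley}) this action is birationally equivalent to the one on $\mathfrak{sl}_2\otimes\wedge^2\mathbb C^4$. Now apply lemma \ref{linear}.
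\end{proof}

\section{The stable rationality of $\mathcal S^+_6$}

No vertex of $\mathsf K_5$ is fixed by $\mathfrak S_5$, so the previous proof does not apply to $\mathcal S_6^+$. Consider the groups
$$
\Gamma:=(G/\pm1)\rtimes\mathfrak S_5\ \supset\ \Gamma_0:=\PGL_2\times\mathfrak S_5,
$$
where $\pm 1$ and $\PGL_2$ are embedded diagonally. We have a dominant rational map
\begin{equation}\label{f}
f:X/\Gamma_0\dashrightarrow X/\Gamma\approx\mathcal S_6^+ .
\end{equation}
By (\ref{cayley}) the variety $X$ is $\Gamma_0$-equivariantly birational to $\mathfrak{sl}_2\otimes\wedge^2\mathbb C^5$. So lemma \ref{linear} implies:

\begin{proposition}\label{total}
$X/\Gamma_0$ is a rational variety of dimension $27$.
\end{proposition}

We are going to show that the generic fibre of $f$ is stably rational over the field $\mathsf k:=\mathbb C(\mathcal S_6^+)$. We use the following standard facts, see \cite{GS} and \cite{KMRT}. In them $\mathcal A$ is a quaternion algebra over a field $L$ of characteristic zero, with conjugation $x\mapsto\bar x$ and reduced norm $\Nrd(x)=x\bar x$.

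\begin{enumerate}
\item[(i)] A central simple algebra with an involution of the first kind has exponent at most $2$. Hence its index is a power of $2$.
\item[(ii)] Let $M$ be a right $\mathcal A$-module of finite dimension. Every symplectic involution of $\End_{\mathcal A}(M)$ is adjoint to a non degenerate hermitian form on $M$, \cite{KMRT} 4.2.
\item[(iii)] If $L'/L$ is a finite extension, then $N_{L'/L}(\Nrd\mathcal A_{L'}^*)\subset\Nrd\mathcal A^*$.
\item[(iv)] Let $\SL_1(\mathcal A)$ be the group of the elements of reduced norm one. Its torsors over $L$ are classified by $L^*/\Nrd\mathcal A^*$.
\end{enumerate}
Squares are reduced norms. So (iii) and (iv) imply that an $\SL_1(\mathcal A)$-torsor is trivial if it becomes trivial over an extension of odd degree.

We first describe $X$ inside a matrix algebra. Endow $\mathbb C^{10}=(\mathbb C^2)^{\oplus5}$ with the sum of the five standard symplectic forms. Let $b\mapsto b^*$ be the adjoint involution of $\End(\mathbb C^{10})$, and let $e_1,\dots,e_5$ be the five projectors. The group $\Gamma$ acts on $\End(\mathbb C^{10})$ by conjugation. It preserves the involution and the subalgebra $\mathbb C^5$ spanned by the $e_i$. Write $b_{ij}$ for the $2\times 2$ blocks of $b$. The block $(b^*)_{ij}$ is the adjugate of $b_{ji}$. Hence we can identify $X$, equivariantly, with the subvariety
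\begin{equation}\label{equations}
b^*=b,\qquad b_{ii}=1,\qquad b_{ij}b_{ji}=1 .
\end{equation}
Let $X_0\subset X$ be defined by the further equations $b_{ij}b_{jk}=b_{ik}$. It is the $G$-orbit of the matrix with all blocks equal to $1$. The stabilizer of this matrix in $\Gamma$ is $\Gamma_0$. Therefore
$$
X_0=\Gamma/\Gamma_0,\qquad X/\Gamma_0\approx(X\times X_0)/\Gamma .
$$

The action of $\Gamma$ on $X$ is generically free. Indeed a general local system is irreducible, and $\mathfrak S_5$ acts faithfully on $X/G\approx\widetilde{\mathcal S}$. So the generic fibre of $X\dashrightarrow X/\Gamma$ is a $\Gamma$-torsor over $\mathsf k$. Twisting by this torsor we obtain the following objects over $\mathsf k$.

\begin{enumerate}
\item From $\End(\mathbb C^{10})$, a central simple algebra $\mathcal B$ of degree $10$ with a symplectic involution.
\item From $\mathbb C^5$, a subfield $L\subset\mathcal B$ of degree $5$, fixed pointwise by the involution. Its Galois closure is $\widetilde L=\mathbb C(\widetilde{\mathcal S})$, with group $\frak S_5$.
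\item From $X_0\subset X$, two subvarieties $Z\subset\mathcal X$ of $\mathcal B$.
\end{enumerate}
By construction $Z$ is birational to the generic fibre of $f$. The variety $\mathcal X$ is the generic fibre of $(X\times X)/\Gamma\dashrightarrow X/\Gamma$, so the diagonal provides a $\mathsf k$-point of it.

\begin{proposition}\label{point}
$Z$ has a $\mathsf k$-point. More precisely there is a quaternion algebra $\mathcal A$ over $\mathsf k$ such that
$$
Z\cong R_{L/\mathsf k}(\SL_1(\mathcal A_L))/\SL_1(\mathcal A),
$$
where $R_{L/\mathsf k}$ denotes Weil restriction.
\end{proposition}

\begin{proof}
By (i) the index of $\mathcal B$ is a power of $2$ dividing $10$. Hence $\mathcal B=\End_{\mathcal A}(M)$, where $\mathcal A$ is a quaternion algebra and $M$ is a right $\mathcal A$-module of dimension $20$ over $\mathsf k$. Through $L\subset\mathcal B$ it is an $\mathcal A_L$-module of dimension $4$ over $L$, so it is free of rank one. Choosing a generator we write $M=\mathcal A_L$.

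By (ii) the involution is adjoint to a hermitian form $\varphi$. The elements of $L$ are self-adjoint, so $\varphi$ is the trace of a hermitian form over $\mathcal A_L$. In other words
$$
\varphi(x,y)=\Tr_{L/\mathsf k}(\bar x\,\lambda\, y)\qquad\text{for some }\lambda\in L^*.
$$
Replacing the generator by $y\in\mathcal A_L^*$ multiplies $\lambda$ by $\Nrd(y)$. We claim that, for a suitable generator, $\lambda\in\mathsf k^*$.

Let $\lambda_1,\dots,\lambda_5$ be the images of $\lambda$ under the five embeddings of $L$ in $\widetilde L$. Over $\widetilde L$ the module $M$ is the sum of five copies of $\mathcal A_{\widetilde L}$, and $\varphi(x,y)=\sum\lambda_i\bar x_iy_i$. An element $b\in\mathcal B$ is a matrix with entries $b_{ij}\in\mathcal A_{\widetilde L}$, such that $\gamma(b_{ij})=b_{\gamma(i)\gamma(j)}$ for every $\gamma$ in the Galois group $\mathfrak S_5$. Now let $b$ be a $\mathsf k$-point of $\mathcal X$. The equations (\ref{equations}) give $\lambda_i\bar b_{ij}=\lambda_jb_{ji}$ and $b_{ij}b_{ji}=1$. Hence
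$$
\Nrd(b_{12})=\lambda_2/\lambda_1 .
$$
Identify $L$ with the fixed field of the stabilizer of $1$, so that $\lambda=\lambda_1$. Let $L'$ be the fixed field of the stabilizer of both $1$ and $2$. Then $[L':L]=4$ and $b_{12}\in\mathcal A_{L'}$. By (iii) the element
$$
N_{L'/L}(\lambda_2/\lambda_1)=\frac{\lambda_2\lambda_3\lambda_4\lambda_5}{\lambda_1^4}=\frac{N_{L/\mathsf k}(\lambda)}{\lambda^5}
$$
is a reduced norm of $\mathcal A_L$. So is the square $\lambda^4$. Thus $N_{L/\mathsf k}(\lambda)=\lambda\Nrd(y)$ for some $y\in\mathcal A_L^*$, which proves the claim.

Once $\lambda\in\mathsf k^*$, the matrix with all entries equal to $1$ is Galois invariant and self-adjoint. So it is a $\mathsf k$-point of $Z$. The twisted form of $G$ is the group of the elements $u\in\mathcal B$ which commute with $L$ and satisfy $u^*u=1$. This is $R_{L/\mathsf k}(\SL_1(\mathcal A_L))$, acting on $M$ by left multiplication. The variety $Z$ is homogeneous under it, and the stabilizer of our point is the diagonal subgroup $\SL_1(\mathcal A)$.
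\end{proof}

\begin{proposition}\label{fibre}
$Z\times\mathbb A^3$ is birational to $\mathbb A^{15}$ over $\mathsf k$.
\end{proposition}

\begin{proof}
The variety $\SL_1(\mathcal A)$ is a smooth affine quadric with a rational point, so it is rational of dimension $3$. Hence $\mathcal G:=R_{L/\mathsf k}(\SL_1(\mathcal A_L))$ is rational of dimension $15$. By proposition \ref{point} we have an $\SL_1(\mathcal A)$-torsor $\mathcal G\to Z$, and it suffices to show that its generic fibre is trivial.

We have $L\otimes_{\mathsf k}L\cong L\times L'$. Therefore
$$
\mathcal G_L\cong\SL_1(\mathcal A_L)\times R_{L'/L}(\SL_1(\mathcal A_{L'})),
$$
and the second factor maps isomorphically onto $Z_L$. So the generic fibre becomes trivial over $L(Z)$, which is an extension of $\mathsf k(Z)$ of degree $5$. Since $5$ is odd, it is already trivial over $\mathsf k(Z)$.
\end{proof}

\begin{theorem}[Theorem B]
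$\mathcal S^+_6\times\mathbb P^{15}$ is rational.
\end{theorem}

\begin{proof}
Proposition \ref{fibre}, applied to the generic fibre of (\ref{f}), gives
$$
\mathcal S_6^+\times\mathbb P^{15}\approx(X/\Gamma_0)\times\mathbb P^3 .
$$
The right side is rational by proposition \ref{total}.
\end{proof}

\section{Moduli of pointed spin curves of genus $6$}

A point of $C$ gives a frame of each space $V_i$, so that the descent of the previous section is no longer needed. Let $S^\circ=\mathcal M_{0,5}$ be the complement of the ten lines. For $p\in S^\circ$ consider the subspace
$$
J_i(p):=\lbrace(c_j)_{j\neq i}\in\mathbb C^4\ \vert\ \exists\,\xi\in\omega_i^{-1}\vert_p\ :\ c_j-c_k=\xi\,\eta^i_{jk}(p)\ \text{ for all }j,k\rbrace .
$$
Let $p$ be represented by $t_1,\dots,t_5\in\mathbb C$. By (\ref{eta}) the elements of $J_i(p)$ are the vectors
\begin{equation}\label{J}
c_j=\frac{\ell(t_j)}{t_i-t_j},\qquad \ell\in\mathbb C[t],\ \deg\ell\leq1 .
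\end{equation}
So $J_i$ is a rank two vector bundle on $S^\circ$, and no coordinate $c_j$ vanishes identically on a fibre of it. The direct sum of the $J_i$ is $\mathfrak S_5$-equivariant.

Let $(C,\theta)$ be regular and $p\in C\cap S^\circ$, and fix an isomorphism $\theta\vert_p\cong\mathbb C$. By (\ref{difference}) we have linear maps
$$
x_i:V_i\to J_i(p),\qquad v\mapsto(v_j(p))_{j\neq i}.
$$
We denote the components of $x_i$ by $x_{ij}\in V_i^*$. Definition \ref{ls} implies
\begin{equation}\label{edge}
x_{ij}\circ g_{ij}=x_{ji}.
\end{equation}

\begin{lemma}\label{frames}
Let $(C,\theta)$ be general and let $p,p'\in C$ be general, with associated maps $x_i$ and $x'_i$. Then each $x_i$ is an isomorphism, and $x_{ij}\wedge x'_{ij}\neq0$ for all $i\neq j$.
\end{lemma}

\begin{proof}
For the first statement we may assume $i=5$, by symmetry. Let $v,w$ be a basis of $V$. One of the minors of $x_5$ is the value at $p$ of the differential $v_aw_b-w_av_b$. Its residue along $E_b$ is $\varpi(v,w)$, which is not zero by proposition \ref{chart}. So the differential does not vanish at a general point.

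Under (\ref{vj}) the forms $x_{ij}$ and $x'_{ij}$ are the evaluations of $U_{ij}$ at $p$ and $p'$. They are independent for general $p,p'$, because $\dim U_{ij}=2$.
\end{proof}

\begin{definition}
$Y$ is the variety of the pairs $(p,x)$, where $p\in S^\circ$ and $x=(x_1,\dots,x_5)$ consists of isomorphisms $x_i:\mathbb C^2\to J_i(p)$.
\end{definition}

The group $G':=(G\times\mathbb C^*)/\pm1$ acts on $Y$ by $x_i\mapsto\mu\,x_iu_i^{-1}$. The determinants of the $x_i$ make $Y$ a principal $G'$-bundle over an open subset of the $\mathbb P^4$-bundle
$$
\mathbb J:=\mathbb P(\wedge^2J_1\oplus\dots\oplus\wedge^2J_5)\to S^\circ .
$$
Let $\widetilde{\mathcal S}_n$ be the $n$-th fibre power of the universal curve over $\widetilde{\mathcal S}$. It is irreducible of dimension $15+n$, and $\widetilde{\mathcal S}_n/\mathfrak S_5\approx\mathcal S^+_{6,n}$.

\begin{theorem}[Theorem D]
$\mathcal S^+_{6,1}$ and $\mathcal S^+_{6,2}$ are rational.
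\end{theorem}

\begin{proof}[\sf Proof for one point]
Let $I_1\subset Y\times X$ be defined by the equations (\ref{edge}). Fix $(p,x)\in Y$. Then $x_{ij}$ and $x_{ji}$ are non zero, so the solutions $g_{ij}\in\SL_2$ of (\ref{edge}) form an affine line in the space of $2\times2$ matrices. Moreover $g_{ji}$ is the adjugate of $g_{ij}$, which depends linearly on it. Thus $I_1\to Y$ is a bundle of affine spaces of dimension $10$, equivariant for $G'\rtimes\mathfrak S_5$. It descends to a bundle $I_1/G'$ over an open subset of $\mathbb J$. This is irreducible of dimension $16$, and its points are the $G'$-orbits.

Let $(C,\theta,p)\in\widetilde{\mathcal S}_1$ be general. Choose bases of the $V_i$ in which every $g_{ij}$ has determinant one, and choose a basis of $\theta\vert_p$. By lemma \ref{frames} we obtain a point of $I_1$, whose $G'$-orbit does not depend on these choices. The resulting map $\widetilde{\mathcal S}_1\dashrightarrow I_1/G'$ is $\mathfrak S_5$-equivariant. It is generically injective by theorem \ref{A}, hence birational since the dimensions agree. As $\mathfrak S_5$ acts generically freely on $S$, the no-name lemma gives
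$$
\mathcal S^+_{6,1}\approx(\mathbb J/\mathfrak S_5)\times\mathbb A^{10}\approx(S/\mathfrak S_5)\times\mathbb P^4\times\mathbb A^{10}.
$$
The surface $S/\mathfrak S_5$ is unirational, hence rational by Castelnuovo's theorem.
\end{proof}

\begin{proof}[\sf Proof for two points]
Let $I_2$ be the variety of the data $(p,x,p',x',g)$ such that:
\begin{enumerate}
\item $(p,x)\in Y$, $p'\in S^\circ$ and $\pi_i(p)\neq\pi_i(p')$ for all $i$;
\item $x'_i\in\Hom(\mathbb C^2,J_i(p'))$, and the numbers $\delta_{ij}:=x_{ij}\wedge x'_{ij}$ are not zero;
\item $g\in X$, and both $x$ and $x'$ satisfy (\ref{edge}).
\end{enumerate}
Given (1) and (2), the two equations (\ref{edge}) have a unique solution $g_{ij}\in\GL_2$. Its determinant is $\delta_{ji}/\delta_{ij}$. So $g$ is determined by the other data, and it exists if and only if $\delta_{ij}=\delta_{ji}$ for all $i\neq j$.

Now fix $(p,x,p')$ as in (1). We claim that the linear map
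$$
\Hom(\mathbb C^2,J_i(p'))\to\mathbb C^4,\qquad x'_i\mapsto(\delta_{ij})_{j\neq i},
$$
is an isomorphism. The wedge product and $x_i$ identify the dual of $\mathbb C^2$ with $J_i(p)$. Then our map becomes the coordinatewise multiplication $J_i(p)\otimes J_i(p')\to\mathbb C^4$. By (\ref{J}) a non zero element of its kernel defines a curve of bidegree $(1,1)$ in $\mathbb P^1\times\mathbb P^1$ through the four points $(t_j,t'_j)$, $j\neq i$. The $t_j$ are distinct and so are the $t'_j$, hence this curve is irreducible. It is then the graph of a projectivity, so $\pi_i(p)=\pi_i(p')$. This contradicts (1) and proves the claim.

Therefore the ten numbers $\delta_{ij}=\delta_{ji}$ identify $I_2$ with a dense open subset of $Y\times S\times\mathbb C^{10}$. On $\mathbb C^{10}$ the group $G$ acts trivially and $\mathfrak S_5$ permutes the coordinates. Rescaling $x$ or $x'$ rescales all the $\delta_{ij}$. So the orbits of $G\times\mathbb C^*\times\mathbb C^*$ in $I_2$ are the points of an open subset of
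$$
\mathbb J\times S\times\mathbb P^9,
$$
which has dimension $17$. By lemma \ref{frames} and theorem \ref{A} we have, as before, an equivariant and generically injective rational map from $\widetilde{\mathcal S}_2$ to this variety. Hence it is birational, and the no-name lemma gives
$$
\mathcal S^+_{6,2}\approx\big((S\times S)/\mathfrak S_5\big)\times\mathbb P^4\times\mathbb P^9 .
$$
The generic fibre of the first projection $(S\times S)/\mathfrak S_5\to S/\mathfrak S_5$ is a smooth quintic Del Pezzo surface. By the theorem of Enriques and Swinnerton-Dyer such a surface is rational over its field of definition, see \cite{SB2}. Since $S/\mathfrak S_5$ is rational, so is $\mathcal S^+_{6,2}$.
\end{proof}

\end{document}
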